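\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\U}{{\rm U}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\lgot}{\mathfrak{l}}
\newcommand{\ugot}{\mathfrak{u}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ot}{\otimes}
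\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\hf}{\tfrac12}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Failure of multiplicity one for the orthogonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite-dimensional irreducible representations of the orthogonal Lie
algebra $\oa_{n+1}$ have multiplicity-free restrictions to $\oa_n$, and
multiplicity one theorems hold for the corresponding real and $p$-adic
groups. We show that this property does not extend to arbitrary
irreducible representations of the Lie algebras. For every odd
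$n\geqslant 13$ we construct an irreducible $\oa_{n+1}$-module which
contains the direct sum of two copies of an irreducible $\oa_n$-module.
The construction begins with the pair $\oa_9\subset\oa_{10}$, where we
obtain such an example for modules equipped with a compatible action of
a finite group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be an irreducible representation of the complex orthogonal Lie
algebra $\oa_{n+1}$ and let $W$ be an irreducible representation of its
subalgebra $\oa_n$. If $V$ is finite-dimensional, then
\begin{equation}\label{multone}
\dim\Hom_{\oa_n}(W,V)\leqslant 1.
\end{equation}
This property underlies the bases of Gelfand and Tsetlin~\cite{gt}. It
has a short algebraic explanation. The centralizer
$\U(\oa_{n+1})^{\oa_n}$ is generated by the centers of the two enveloping
algebras (see \cite{kn}), so it acts on $\Hom_{\oa_n}(W,V)$ by scalars. On
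the other hand, this action is irreducible when the space is nonzero, by a
theorem which goes back to Harish-Chandra; see \cite{lm}. The second step
uses the assumption that $W$ is finite-dimensional.

Multiplicity one is also known for large classes of infinite-dimensional
representations. Aizenbud, Gourevitch, Rallis and Schiffmann~\cite{agrs}
proved it for irreducible quotients of restrictions of irreducible smooth
representations of the $p$-adic orthogonal groups. The archimedean theorem
is due to Sun and Zhu~\cite{sz}; see \cite{hc} for Harish-Chandra modules.
Multiplicity-free branching laws for generic Verma modules were found by
Kobayashi~\cite{ko}.

Much less is known for general modules over the Lie algebras. The
irreducibility of multiplicity spaces over the centralizer was studied for
arbitrary reductive pairs by Kitagawa~\cite{ki2}. He proved it for certain
generalized Verma modules and cohomologically induced modules, and observed
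that it can fail for some pairs. Bounds on multiplicities in terms of
polynomial identities of the centralizer were given in \cite{ki1}, and the
socles of tensor products of arbitrary irreducible modules with
finite-dimensional ones were investigated by Chen, Coulembier and
Mazorchuk~\cite{ccm}. For the pair $\oa_n\subset\oa_{n+1}$ the
irreducibility problem asks whether \eqref{multone} holds for all
irreducible $V$ and $W$. To our knowledge, neither a proof nor a
counterexample was available.

In this paper we answer the question in the negative. We prove that for
every odd $n\geqslant 13$ there exist irreducible representations $V$ and
$W$ with
\[
\dim\Hom_{\oa_n}(W,V)\geqslant 2;
\]
see Theorem~\ref{thm:main}. First we find a highest weight module over
$\oa_{10}$ whose restriction to $\oa_9$ has an irreducible direct summand
$L$ with the following property: the operators on $L$ which come from
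$\U(\oa_{10})$ form an algebra graded by $\ZZ_2\times\ZZ_2$, with the image
of $\U(\oa_9)$ in degree zero. Next we use the two-dimensional projective
representation of $\ZZ_2\times\ZZ_2$ to produce multiplicity two for
modules with a compatible action of a finite group
(Theorem~\ref{thm:equiv}). Finally, we exchange the finite group for a copy
of $\gl_2$ by realizing it as a Galois group over $\CC(x)$, and we absorb
$\gl_2$ into a larger orthogonal Lie algebra by parabolic induction.

The grading comes from the failure of Kostant's problem in type $B_2$,
discovered by Joseph~\cite{j1}. Two such failures can occur at once for
$\oa_9$, since it has an integral root system of type $B_2\times B_2$. Our
main tools are the projective functors of Bernstein and Gelfand~\cite{bg}
and Losev's theorem on Harish-Chandra bimodules and finite
$W$-algebras~\cite{l}. The idea of describing modules through subgroups and
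cocycles of the component group of a nilpotent centralizer is familiar from
the work of Losev and Ostrik~\cite{lo}. The $\gl_2$-modules which we use are
in the spirit of Block's construction~\cite{bl}.

Our argument does not decide whether \eqref{multone} can fail for even $n$
or for odd $n<13$, and it does not determine the largest possible
multiplicity.

\section{Bimodules over $\U(\oa_9)$}

The aim of this section is to describe the algebra of locally finite
endomorphisms of one particular highest weight module over $\oa_9$.

All algebras and modules are over $\CC$. We will use two standard facts
about a reductive Lie algebra. The center of its enveloping algebra acts on
any irreducible module by scalars. Furthermore, by Kostant's
theorem~\cite{k}, the tensor product of a module having a central character
with a finite-dimensional semisimple module is annihilated by an ideal of
finite codimension in the center.

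\subsection{Highest weight modules}

Set $\g=\oa_9$, $G={\rm SO}_9$ and $\U=\U(\g)$, and let $Z$ be the center
of $\U$. If $Z$ acts locally finitely on a module $M$, then $M$ is the
direct sum of its components $M_\xi$ with generalized central characters
$\xi$. We write $\pr_\xi$ for the projection onto $M_\xi$.

Fix a Cartan subalgebra $\h\subset\g$ and write weights as quadruples in the
basis $\ve_1,\dots,\ve_4$. The positive roots are $\ve_i$ and
$\ve_i\pm\ve_j$ with $i<j$, and $\rho=(\frac72,\frac52,\frac32,\frac12)$. We
let $M(\la)$ denote the Verma module with the highest weight $\la-\rho$. Its
irreducible quotient is $L(\la)$, and $P(\la)$ is the projective cover of
$L(\la)$ in the category $\Oc$.

For any semisimple Lie algebra the composition multiplicities of Verma
modules are given by the Kazhdan--Lusztig polynomials of the integral Weyl
group; see \cite[Theorem~11]{so} and \cite[Chs.~8 and 13]{hu}. We only need
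the case where this group is a product of Weyl groups of rank at most two.
All the nonzero polynomials then equal $1$, so that
\begin{equation}\label{kl}
[M(\nu):L(\mu)]=
\begin{cases}
1&\text{if $\mu$ is strongly linked to $\nu$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

For $c>0$ introduce the totally ordered sets
\begin{align*}
\Sigma_c&=\{(c,c)>(c,-c)>(-c,c)>(-c,-c)\},\\
\Sigma'&=\{(1,0)>(0,1)>(0,-1)>(-1,0)\}.
\end{align*}
Let $\chi$ and $\chi'$ be the central characters of $M(1,1,\hf,\hf)$ and
$M(1,0,\hf,\hf)$. All parameters $\la$ occurring below belong to
$\ZZ^2\times(\hf+\ZZ)^2$, and their integral root system has type
$B_2\times B_2$. Those with the central characters $\chi$ and $\chi'$ form
the respective sets $\Sigma_1\times\Sigma_{1/2}$ and
$\Sigma'\times\Sigma_{1/2}$, and strong linkage is the product order on each
of them. We write the class of $M(\la)$ in the Grothendieck group as
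$[\la_1,\la_2]\ot[\la_3,\la_4]$.

Put
\[
L=L(1,-1,\hf,-\hf)\qquad\text{and}\qquad L'=L(0,-1,\hf,-\hf).
\]
By \eqref{kl}, their classes are
\begin{equation}\label{classes}
\begin{aligned}
{}[L]&=\big([1,-1]-[-1,1]\big)\ot\big([\hf,-\hf]-[-\hf,\hf]\big),\\
[L']&=\big([0,-1]-[-1,0]\big)\ot\big([\hf,-\hf]-[-\hf,\hf]\big).
\end{aligned}
\end{equation}

\subsection{Projective functors}

By a projective functor we mean a direct summand of the functor of tensoring
with a finite-dimensional $G$-module, restricted to the modules with a fixed
generalized central character. Suppose that this character is that of
$M(\la)$, where $\la$ is dominant for its integral root system. The
following results are proved in \cite[Sec.~3]{bg}.
\begin{itemize}
\item Every projective functor is a finite direct sum of indecomposable
ones, and it is determined up to isomorphism by the class of its value on
$M(\la)$.
\item The indecomposable functors are labelled by the weights
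$\mu\in\la+\ZZ^4$ which are minimal in their orbits under the stabilizer of
$\la$ in the Weyl group. The functor labelled by $\mu$ takes $M(\la)$ to
$P(\mu)$.
\item The map induced by a projective functor on the classes of Verma
modules commutes with the action of the Weyl group. We call this map the
class of the functor.
\end{itemize}

Consider the vector spaces with the bases $[\nu]$, where $\nu$ runs over
$\Sigma_c$ or $\Sigma'$. Set $\iota[\nu]=[-\nu]$, and let $J$ denote any map
between two of these spaces which takes each basis vector to the sum of all
four basis vectors. Define the operator $A=J-\iota$ on the span of
$\Sigma_c$. Let $T$ be the map from the span of $\Sigma'$ to the span of
$\Sigma_1$ which commutes with $\iota$ and satisfies
\[
T[1,0]=[1,1]+[1,-1],\qquad T[0,1]=[1,1]+[-1,1].
\]
Since $J^2=4J$, $JT=2J$ and $T+\iota T=J$, we have
\begin{equation}\label{relat}
A^2=1+2J,\qquad AT=T+J.
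\end{equation}

By \eqref{kl} and the BGG reciprocity, $[P(\mu)]$ is the sum of the classes
$[M(\nu)]$ with $\nu\geqslant\mu$. The orbits of the stabilizer of $(c,c)$
on $\Sigma_c$ have the minimal elements $(c,c)$, $(-c,c)$ and $(-c,-c)$.
Those of the stabilizer of $(1,0)$ on $\Sigma_1$ have the minimal elements
$(1,-1)$ and $(-1,-1)$. Hence the indecomposable projective functors from
$\chi$ to $\chi$ have the classes $R_1\ot R_2$ with $R_1,R_2\in\{1,A,J\}$.
The classes of those from $\chi'$ to $\chi$ are $R_1\ot R_2$ with
$R_1\in\{T,J\}$ and $R_2\in\{1,A,J\}$.

We call a direct sum of these functors {\it negligible\/} if every summand
has $R_1=J$ or $R_2=J$. The remaining indecomposable functors will be
denoted by
\[
\theta_\ga\ \text{ with the class }\ A^{\ga_1}\ot A^{\ga_2},
\qquad
\tau_j\ \text{ with the class }\ T\ot A^{j},
\]
where $\ga_1,\ga_2,j\in\{0,1\}$. We regard $\ga=(\ga_1,\ga_2)$ as an element
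of the group $\Gamma=\ZZ_2\times\ZZ_2$.

\begin{lemma}\label{lem:proj}
\begin{itemize}
\item[(i)] Negligible functors defined on $L$ or $L'$ annihilate that
module, while $\theta_\ga L\cong L$ and $\tau_jL'\cong L$.
\item[(ii)] Up to negligible direct summands,
$\theta_\ga\theta_\de\cong\theta_{\ga+\de}$ and
$\theta_{(1,0)}\tau_j\cong\tau_j$.
\item[(iii)] On the modules with the generalized central character $\chi$
we have $(\CC^9\ot M)_\chi\cong\theta_{(0,1)}M$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $J$ annihilates each tensor factor in \eqref{classes}. The
vector $[c,-c]-[-c,c]$ changes sign under $\iota$, so it is fixed by $A$.
Also,
\[
T\big([0,-1]-[-1,0]\big)=[1,-1]-[-1,1].
\]
As $L$ is irreducible, (i) follows. Part (ii) is a consequence of
\eqref{relat}.

The weights of $\CC^9$ are $0$ and $\pm\ve_i$. Adding one of them to
$(1,1,\hf,\hf)$ preserves the central character exactly for the weights $0$,
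$-\ve_3$ and $-\ve_4$. So the functor in (iii) has the class $1\ot A$.
\end{proof}

\subsection{Locally finite endomorphisms}

A Harish-Chandra bimodule will mean a finitely generated $\U$-bimodule on
which the adjoint action of $\g$ integrates to a rational action of $G$. For
$\g$-modules $M$ and $N$ let $\Lc(M,N)\subset\Hom_\CC(M,N)$ be the sum of
all finite-dimensional adjoint submodules which are $G$-modules. This is a
$\U$-bimodule.

Given a central character $\xi$, set $\U_\xi=\U/\U\ker\xi$. Applying a
projective functor $\theta$ to the left module $\U_\xi$ gives a bimodule
$\theta\U_\xi$. As $\theta$ runs over the indecomposable functors, these
bimodules are the indecomposable projective objects in the category of
Harish-Chandra bimodules annihilated by $\ker\xi$ on the right. This
category has enough projectives. Each of these objects has a unique simple
quotient, and different functors give non-isomorphic quotients. If $M$ has
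the central character $\xi$, then $\theta M\cong\theta\U_\xi\ot_\U M$ and
\begin{equation}\label{adj}
\Hom_{\U\text{-}\U}\big(\theta\U_\xi,\Lc(M,N)\big)\cong\Hom_\g(\theta M,N);
\end{equation}
see \cite[Sec.~5]{bg} and \cite[Kap.~6]{ja}. In particular, any
sub-bimodule of $\Lc(M,N)$ is a sum of homomorphic images of the bimodules
$\theta\U_\xi$.

Suppose also that $N$ has a central character $\xi'$. Let
$Y\subset\Lc(N,N')$ be an image of $\theta\U_{\xi'}$ and let
$Y'\subset\Lc(M,N)$ be an image of $\theta'\U_\xi$. The span $YY'$ of their
compositions is a quotient of $\theta\U_{\xi'}\ot_\U Y'\cong\theta Y'$.
Therefore,
\begin{equation}\label{prod}
YY'\ \text{ is an image of }\ \theta\theta'\U_\xi.
\end{equation}

By \eqref{adj} and Lemma~\ref{lem:proj}(i), there is a nonzero homomorphism
$\theta_\ga\U_\chi\to\Lc(L,L)$, and it is unique up to a scalar factor.
Denote its image by $X_\ga$. In particular, $X_0=\U/\Ann L$.

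\begin{prop}\label{prop:grad}
The bimodules $X_\ga$ are simple and pairwise non-isomorphic, and
\[
\Lc(L,L)=\bigoplus_{\ga\in\Gamma}X_\ga,\qquad X_\ga X_\de=X_{\ga+\de}.
\]
Moreover, $X_{(1,0)}Y\subset Y$ for every sub-bimodule
$Y\subset\Lc(L',L)$.
\end{prop}

\begin{proof}
If $\theta$ is negligible, then $\theta\U_\chi$ has no nonzero
homomorphisms to $\Lc(L,L)$. Hence every sub-bimodule of $\Lc(L,L)$ is a sum
of some of the $X_\ga$. Since $L$ is irreducible, $X_\de L=L$, so that
$X_\ga X_\de\ne 0$. By \eqref{prod} and Lemma~\ref{lem:proj}(ii), this
product is an image of $\theta_{\ga+\de}\U_\chi$. Thus it coincides with
$X_{\ga+\de}$.

There are only finitely many sub-bimodules, so the algebra $X_0$ has a
minimal nonzero ideal, and this ideal equals some $X_\ga$. It contains
$X_\ga X_\ga=X_0$, which shows that $X_0$ is simple. Now let $\ga$ be
arbitrary and let $Y\subset X_\ga$ be a nonzero sub-bimodule. Then $X_\ga Y$
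is a nonzero ideal of $X_0$, and so
$Y=X_\ga X_\ga Y=X_\ga X_0=X_\ga$. Hence $X_\ga$ is the simple quotient of
$\theta_\ga\U_\chi$. It follows that the $X_\ga$ are pairwise
non-isomorphic and that their sum is direct.

Similarly, every sub-bimodule of $\Lc(L',L)$ is a sum of some of the
bimodules $Y_0$ and $Y_1$, where $Y_j$ is the image of the essentially
unique nonzero homomorphism $\tau_j\U_{\chi'}\to\Lc(L',L)$. By \eqref{prod}
and Lemma~\ref{lem:proj}(ii), the product $X_{(1,0)}Y_j$ is an image of
$\tau_j\U_{\chi'}$. So it is contained in $Y_j$.
\end{proof}

\section{Equivariant representations of $\oa_{10}$}

Set $\agot=\oa_{10}$. As a $G$-module, $\agot=\g\oplus\CC^9$. We will show
that the whole algebra $\Lc(L,L)$ arises from the action of $\U(\agot)$ on
an irreducible module. This will allow us to pass from representations of
$\Lc(L,L)$ to representations of $\agot$.

\subsection{Restriction of a highest weight module}

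Extend $\h$ to a Cartan subalgebra $\h\oplus\CC H$ of $\agot$, where $H$
spans the zero weight space of $\CC^9\subset\agot$ and $\ve_5(H)=1$. The
positive roots of $\agot$ are $\ve_i\pm\ve_j$ with $i<j$, and their half-sum
is $\rho_\agot=(4,3,2,1,0)$. Fix a complex number $t\notin\frac12\ZZ$. Let
$V_0$ be the irreducible $\agot$-module with the highest weight
$\Lambda-\rho_\agot$, where
\[
\Lambda=\big(\tfrac32,-\hf,1,0,t\big).
\]
Its highest vector $\zeta$ is also a highest vector for $\g$, of weight
$(1,-1,\hf,-\hf)-\rho$. Since $V_0=\U(\agot)\zeta$, Kostant's theorem shows
that $Z$ acts locally finitely on $V_0$.

\begin{prop}\label{prop:comp}
There are $\g$-module isomorphisms $(V_0)_\chi\cong L$ and
$(V_0)_{\chi'}\cong L'$.
\end{prop}

\begin{proof}
The positive roots which are integral for $\Lambda$ are $\ve_1\pm\ve_2$ and
$\ve_3\pm\ve_4$. They are mutually orthogonal, and $\Lambda$ is dominant and
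regular with respect to them. By \eqref{kl}, the character of $V_0$ is the
alternating sum of the sixteen Verma characters whose parameters form the
orbit of $\Lambda$ under the four reflections.

The restrictions to $\h$ of the positive roots of $\agot$ are the positive
roots of $\g$ together with an extra copy of $\ve_1,\dots,\ve_4$. Therefore
the $\h$-character of the Verma module over $\agot$ with the parameter
$(\la_1,\dots,\la_5)$ corresponds to
\[
C(\la_1-\hf,\la_2-\hf)\ot C(\la_3-\hf,\la_4-\hf),
\qquad\text{where}\quad
C(a,b)=\sum_{k,l\geqslant 0}[a-k,b-l].
\]
So the $\h$-character of $V_0$ corresponds to the tensor product of
\[
C(1,-1)-C(-1,1)-C(0,-2)+C(-2,0)
\]
and
\[
C(\hf,-\hf)-C(-\hf,\hf)-C(-\hf,-\tfrac32)+C(-\tfrac32,-\hf).
\]
The last two terms of each expression involve no elements of $\Sigma_1$,
$\Sigma'$ or $\Sigma_{1/2}$. The part of the first expression supported on
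$\Sigma_1$ is $[1,-1]-[-1,1]$, and its part supported on $\Sigma'$ is
$[0,-1]-[-1,0]$. The part of the second expression supported on
$\Sigma_{1/2}$ is $[\hf,-\hf]-[-\hf,\hf]$. By \eqref{classes}, the two
components of $V_0$ have the characters of the irreducible modules $L$ and
$L'$.
\end{proof}

From now on we identify $L$ and $L'$ with these components. Introduce the
spaces of operators
\[
\Vc=\{a|_L\ :\ a\in\U(\agot)\}\subset\Hom_\CC(L,V_0),
\qquad
\Ec=\{v\in\Vc\ :\ vL\subset L\}.
\]
Then $\Ec$ is a subalgebra of $\Lc(L,L)$ containing $X_0$, and $\Vc$ is a
$(\U(\agot),\Ec)$-bimodule. The annihilator of $L$ in $\U(\agot)$ is a
$\U$-bimodule. So it is $G$-stable, and $G$ acts on $\Vc$ compatibly with
the bimodule structure.

For any $a\in\U(\agot)$ the subspace $aL$ is annihilated by an ideal of
finite codimension in $Z$, again by Kostant's theorem. Hence for any $\xi$
the operator $\pr_\xi a|_L$ equals $za|_L$ for some $z\in Z$. It follows
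that the left action of $Z$ on $\Vc$ is locally finite and that
$\Vc_\chi=\Ec$.

\begin{prop}\label{prop:full}
We have $\Ec=\Lc(L,L)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:grad}, $\Ec$ is the sum of the $X_\ga$ with $\ga$
running over a subgroup $\Gamma'\subset\Gamma$.

Consider the operators $\pr_\chi y|_L\in\Ec$ with $y\in\CC^9\subset\agot$.
They are not all zero, since $\zeta\in L$ and $H\zeta=t\zeta\ne 0$. The
sub-bimodule which they generate is an image of $\CC^9\ot\U_\chi$, and it
has the left central character $\chi$. By Lemma~\ref{lem:proj}(iii), it is
an image of $\theta_{(0,1)}\U_\chi$. Hence $(0,1)\in\Gamma'$.

Now set
\[
Y=\{\pr_\chi a|_{L'}\}\subset\Lc(L',L),\qquad
Y'=\{\pr_{\chi'}a|_L\}\subset\Lc(L,L'),
\]
where $a$ runs over $\U(\agot)$. Both are sub-bimodules. As $V_0$ is
irreducible, we have $YL'=L$ and $Y'L=L'$. Thus $YY'$ is a nonzero
sub-bimodule of $\Ec$, and so it contains some $X_\ga$. By the last
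statement of Proposition~\ref{prop:grad}, it also contains
$X_{(1,0)}X_\ga=X_{\ga+(1,0)}$. Therefore $(1,0)\in\Gamma'$, and
$\Gamma'=\Gamma$.
\end{proof}

\begin{definition}
Let $F$ be a finite group with a homomorphism $\varphi:F\to G$, and let $R$
be an algebra on which $G$ acts by automorphisms. An $(R,F)$-{\it module\/}
is an $R$-module with a linear action of $F$ such that
$f(rv)=(\varphi(f)r)(fv)$ for all $f\in F$, $r\in R$ and all vectors $v$.
For $R=\U$ and $R=\U(\agot)$ we speak of $(\g,F)$-modules and
$(\agot,F)$-modules.
\end{definition}

\begin{prop}\label{prop:ind}
For any irreducible $(\Ec,F)$-module $M$ there is an irreducible
$(\agot,F)$-module $V$ which contains $M$ as a $(\g,F)$-submodule.
\end{prop}

\begin{proof}
Consider the $(\agot,F)$-module $\wt V=\Vc\ot_\Ec M$ with the diagonal
action of $F$. The center $Z$ acts on it locally finitely, and
$\wt V_\chi=\Ec\ot_\Ec M=M$. This component generates $\wt V$. If
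$a\in\U(\agot)$ preserves $L$, then $a$ acts on $M$ as the element $a|_L$ of
$\Ec$.

Hence the $\chi$-component of any $(\agot,F)$-submodule of $\wt V$ is an
$(\Ec,F)$-submodule of $M$. It must be zero if the submodule is proper. So
the sum of all proper submodules has zero $\chi$-component, and we can take
$V$ to be the quotient of $\wt V$ by this sum.
\end{proof}

\subsection{Whittaker modules}

By \eqref{classes}, the character of $L$ is, up to a monomial factor,
\[
\big(1+e^{-\ve_1+\ve_2}\big)\prod_\alpha\big(1-e^{-\alpha}\big)^{-1},
\]
where $\alpha$ runs over the fourteen positive roots other than
$\ve_1-\ve_2$ and $\ve_3-\ve_4$. So $L$ has Gelfand--Kirillov dimension
$14$. It follows that the associated variety of $X_0=\U/\Ann L$ is the
closure of a nilpotent orbit $\OO$ of dimension $28$; see
\cite[Kap.~10]{ja} and \cite{j2}. All the bimodules $X_\ga$ have this
associated variety, since their left annihilator is $\Ann L$.

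The only nilpotent orbit of dimension $28$ in $\oa_9$ is the one with the
Jordan type $(5,3,1)$. Choose an $\mathfrak{sl}_2$-triple $(e,h,e^-)$ with
$e\in\OO$. The eigenvalues of $\operatorname{ad}h$ are even, and the
centralizer $Q$ of the triple in $G$ is a finite group; see \cite{cm}.

Let $\m$ be the sum of the eigenspaces of $\operatorname{ad}h$ with negative
eigenvalues. Put $\m_e=\{y-(e,y):y\in\m\}\subset\U$, where $(\ ,\ )$ is the
Killing form. This subspace is $Q$-stable. A $\g$-module $M$ is a
{\it Whittaker module\/} if $\m_e$ acts on it locally nilpotently. We write
$\Wh(M)$ for the subspace annihilated by $\m_e$. The finite $W$-algebra is
$\Wc=\Wh(\U/\U\m_e)$. For a Harish-Chandra bimodule $X$ the quotient
$X/X\m_e$ is a Whittaker module, and
\[
X_\dagger=\Wh(X/X\m_e)
\]
is a $Q$-equivariant $\Wc$-bimodule. We will rely on the following two
theorems.
\begin{itemize}
\item The functor $\Wh$ is an equivalence between the categories of
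Whittaker modules and of $\Wc$-modules. Its inverse is
$\Sk(N)=(\U/\U\m_e)\ot_\Wc N$. This is Skryabin's theorem~\cite{sk}.
\item If $X$ is a simple Harish-Chandra bimodule with the associated variety
$\overline\OO$, then $X_\dagger$ is finite-dimensional and simple as a
$Q$-equivariant $\Wc$-bimodule. Non-isomorphic simple bimodules $X$ of this
kind give non-isomorphic equivariant bimodules $X_\dagger$. This is
contained in \cite[Theorem~1.3.1]{l}. The above form of the functor is due
to Ginzburg~\cite{gi}; it is identified with Losev's functor in
\cite[Sec.~3.5]{l}.
\end{itemize}

Set
\[
\Pc=\Ec/\Ec\m_e,\qquad E=\Wh(\Pc)=\bigoplus_{\ga\in\Gamma}E_\ga,
\qquad E_\ga=(X_\ga)_\dagger.
\]
The product in $\Ec$ makes $E$ a finite-dimensional $\Gamma$-graded algebra
with an action of $Q$ by graded automorphisms, and $\Pc$ is an
$(\Ec,E)$-bimodule. The algebra $\Wc$ acts through a homomorphism
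$\Wc\to E_0$. By Proposition~\ref{prop:grad} and the second theorem,
\begin{equation}\label{simple}
\text{the $E_\ga$ are pairwise non-isomorphic simple $Q$-equivariant
$\Wc$-bimodules.}
\end{equation}

Put $\Pc_\ga=X_\ga/X_\ga\m_e$. Skryabin's theorem gives $\Pc_\ga=\U E_\ga$,
and so
\[
\U E_\ga E_\de=\Pc_\ga E_\de=X_\ga E_\de=X_\ga\Pc_\de=\Pc_{\ga+\de}\ne 0.
\]
Together with \eqref{simple} this shows that
\begin{equation}\label{strong}
E_\ga E_\de=E_{\ga+\de}.
\end{equation}

Skryabin's theorem also gives $\Pc\cong\Sk(E)$. Thus for any $E$-module $N$
the $\g$-module $\Sk(N)\cong\Pc\ot_E N$ carries an action of $\Ec$, and the
induced action of $E$ on $\Wh(\Sk(N))=N$ is the original one.

Suppose now that $F$ is a finite group with a homomorphism to $Q$. We define
$(E,F)$-modules and $(\Wc,F)$-modules as before, using the action of $Q$.
Every $\g$-submodule of $\Sk(N)$ is generated by its intersection with $N$.
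Therefore,
\begin{equation}\label{skirr}
\begin{gathered}
\text{$\Sk$ takes irreducible $(E,F)$-modules to irreducible
$(\Ec,F)$-modules,}\\
\text{and irreducible $(\Wc,F)$-modules to irreducible $(\g,F)$-modules.}
\end{gathered}
\end{equation}

\subsection{Multiplicity two for equivariant modules}

\begin{prop}\label{prop:fd}
There exist a finite group $F$ with a homomorphism to $Q$ and a
finite-dimensional irreducible $(E,F)$-module which contains the direct sum
of two copies of an irreducible $(\Wc,F)$-module.
\end{prop}

\begin{proof}
Let $s_1$ and $s_2$ be $2\times 2$ matrices with $s_1^2=s_2^2=1$ and
$s_1s_2=-s_2s_1$. Introduce the $Q$-stable subalgebra
\[
B=\bigoplus_{\ga\in\Gamma}E_\ga\ot s_1^{\ga_1}s_2^{\ga_2}
\ \subset\ E\ot{\rm Mat}_2(\CC).
\]
Regard $\CC^2$ as the space of row vectors. Then $N=E\ot\CC^2$ is an
$(E,B)$-bimodule, and $Q$ acts on it through the first tensor factor.

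We claim that $N$ has no nonzero proper $Q$-stable sub-bimodules. By
\eqref{simple}, such a sub-bimodule has the form
$\bigoplus E_\ga\ot D_\ga$ for some subspaces $D_\ga\subset\CC^2$. It is
stable under the left action of $E$, so \eqref{strong} shows that $D_\ga$
does not depend on $\ga$. Stability under the right action of $B$ then means
that this subspace is invariant under $s_1$ and $s_2$. Hence it is $0$ or
$\CC^2$, as claimed.

Let $\kappa_i$ be the automorphism of $E$ which multiplies $E_\ga$ by
$(-1)^{\ga_i}$. Define operators on $N$ by
\[
\alpha(x\ot v)=\kappa_2(x)\ot vs_1,\qquad
\beta(x\ot v)=\kappa_1(x)\ot vs_2.
\]
They commute with $Q$ and with the left action of $\Wc$. They also commute
with the right action of $B$. Indeed, when $\alpha$ is moved past an element
of $E_\ga\ot s_1^{\ga_1}s_2^{\ga_2}$, each of the two tensor factors
contributes the sign $(-1)^{\ga_2}$. For $\beta$ each of them contributes
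$(-1)^{\ga_1}$. Moreover,
\begin{equation}\label{anti}
\alpha^2=\beta^2=1,\qquad\alpha\beta=-\beta\alpha.
\end{equation}

It remains to replace $B$ by a finite group. By \eqref{simple} and
\eqref{strong}, $B$ has no nonzero proper $Q$-stable ideals. Hence it is
semisimple, and $Q$ permutes its primitive central idempotents transitively.
Let $c$ be one of them and let $Q_c$ be its stabilizer. Write $Bc=\End K$,
and set
\[
F=\{(q,u)\in Q_c\times{\rm SL}(K)\ :\
q(b)=ubu^{-1}\ \text{ for all }\ b\in Bc\}.
\]
This is a finite group. It maps onto $Q_c$ by the Skolem--Noether theorem.
The space
\[
N_0=Nc\ot_{Bc}K
\]
is a nonzero $(E,F)$-module with the diagonal action of $F$, and
$Nc\cong N_0\ot K^*$.

If $N_1\subset N_0$ is an $(E,F)$-submodule, then $N_1\ot K^*$ is a
$Q_c$-stable sub-bimodule of $Nc$. The sum of its $Q$-translates is a
$Q$-stable sub-bimodule of $N$ whose intersection with $Nc$ is $N_1\ot K^*$.
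By the claim proved above, $N_1$ is $0$ or $N_0$. So $N_0$ is irreducible.

The operators $\alpha$ and $\beta$ descend to $(\Wc,F)$-endomorphisms of
$N_0$. By \eqref{anti}, $N_0$ is the direct sum of the two eigenspaces of
$\alpha$, and $\beta$ is an isomorphism between them. Any irreducible
$(\Wc,F)$-submodule of one eigenspace therefore occurs in $N_0$ twice.
\end{proof}

\begin{thm}\label{thm:equiv}
There exist a finite group $F$ with a homomorphism to ${\rm SO}_9$, an
irreducible $(\oa_{10},F)$-module $V$ and an irreducible $(\oa_9,F)$-module
$W$ such that $W\oplus W$ is isomorphic to an $(\oa_9,F)$-submodule of $V$.
\end{thm}

\begin{proof}
Apply the functor $\Sk$ to the modules provided by
Proposition~\ref{prop:fd}. By \eqref{skirr}, we get an irreducible
$(\Ec,F)$-module $M$ containing the direct sum of two copies of an
irreducible $(\g,F)$-module $W$. By Proposition~\ref{prop:ind}, $M$ embeds
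into an irreducible $(\agot,F)$-module.
\end{proof}

\section{Representations of $\oa_{n+1}$}

We will derive the main theorem from Theorem~\ref{thm:equiv} in two steps.
The first replaces the finite group by the Lie algebra $\gl_2$, and the
second treats $\gl_2\oplus\oa_{10}$ as a Levi subalgebra of $\oa_{14}$.

\subsection{From finite groups to $\gl_2$}

Let $\varphi:F\to G$ be a homomorphism from a finite group. By the Riemann
existence theorem, $F$ is the Galois group of a finite extension $\Bbbk$ of
$\CC(x)$. The map $\varphi$ is a cocycle of $F$ with values in $G(\Bbbk)$.
Since $G$ is connected and $\CC(x)$ is a $C_1$ field, the Galois cohomology
set $H^1(\CC(x),G)$ is trivial; see \cite[Ch.~III, Sec.~2]{se}. So there is
an element $g\in G(\Bbbk)$ with
\begin{equation}\label{cob}
f(g)=\varphi(f)^{-1}g,\qquad f\in F.
\end{equation}

Choose a nonzero polynomial $p=p(x)$ divisible by $x$, and let $\wt O$ be
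the integral closure of $O=\CC[x,p^{-1}]$ in $\Bbbk$. We can make this
choice in such a way that $\wt O$ is unramified over $O$ and
$g\in G(\wt O)$. The derivation $\partial=d/dx$ then extends to $\wt O$ and
commutes with $F$.

Let $V$ be an $(\agot,F)$-module. The group $F$ acts diagonally on
$\wt O\ot V$, and so does the Lie algebra $\wt O\ot\agot$. Define operators
on $\wt O\ot V$ by
\[
\wt y=\Ad(g)\,y\quad\text{for}\quad y\in\agot,
\qquad\qquad
\nabla=\partial-(\partial g)\,g^{-1}.
\]
Here $(\partial g)\,g^{-1}$ belongs to $\wt O\ot\g$. The operators $\wt y$
define an action of $\agot$ which commutes with $O$ and $\nabla$, and
$[\nabla,x]=1$. By \eqref{cob}, all these operators commute with $F$. So
they act on the space of invariants
\[
\Phi(V)=(\wt O\ot V)^F.
\]
The same construction applies to $(\g,F)$-modules. The functor $\Phi$ is
left exact and commutes with restriction from $\agot$ to $\g$.

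\begin{lemma}\label{lem:phi}
If $V$ is an irreducible $(\agot,F)$-module, then $\Phi(V)$ is irreducible
under the joint action of $\agot$, $O$ and $\nabla$, and it is finitely
generated over $\U(\agot)\ot O$. The same holds with $\g$ in place of
$\agot$.
\end{lemma}

\begin{proof}
By Galois descent, the map $Y\mapsto\wt OY$ is a bijection between the
$O$-submodules of $\Phi(V)$ and the $F$-stable $\wt O$-submodules of
$\wt O\ot V$. Suppose that $Y$ is stable under $\nabla$ and all the
operators $\wt y$. Since $\Ad(g)$ is invertible over $\wt O$, the module
$\wt OY$ is stable under $\wt O\ot\agot$. Hence it is also stable under
$\partial$.

The ring $\wt O$ has no nonzero proper $\partial$-stable ideals, and its
constants are $\CC$. Therefore $\wt OY=\wt O\ot V_1$ for a subspace
$V_1\subset V$. This subspace is stable under $\agot$ and $F$, so it is $0$
or $V$.

As $F$ is finite, $V$ is finitely generated over $\U(\agot)$. Thus
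$\wt O\ot V$ is finitely generated over $\wt O$ and the operators $\wt y$.
It is then a finitely generated module over the noetherian algebra
$\U(\agot)\ot O$, and so is its submodule $\Phi(V)$.
\end{proof}

For a positive integer $r$ set $\nabla_r=\nabla+x^{-1}p^{-r}$. We still have
$[\nabla_r,x]=1$, so that the formulas
\begin{equation}\label{gltwo}
E_{12}\mapsto x,\qquad E_{21}\mapsto-x\nabla_r^2,\qquad
E_{11}\mapsto x\nabla_r,\qquad E_{22}\mapsto-x\nabla_r
\end{equation}
define an action of $\gl_2$ on $\Phi(V)$. It commutes with the action of
$\agot$.

\begin{lemma}\label{lem:irr}
Let $V$ be an irreducible $(\agot,F)$-module. For all sufficiently large $r$
the $\gl_2\oplus\agot$-module $\Phi(V)$ is irreducible. The same holds with
$\g$ in place of $\agot$.
\end{lemma}

\begin{proof}
Choose finitely many generators of $\Phi(V)$ over $\U(\agot)\ot O$, and let
$M_0$ be their span over $\U(\agot)\ot\CC[x]$. Then $\Phi(V)$ is the union
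of the subspaces $p^kM_0$ with $k\in\ZZ$. Choose $s\geqslant 1$ so that
$\nabla$ takes all the generators into $p^{-s}M_0$. Then
\[
\nabla(p^kM_0)\subset p^{k-s}M_0\qquad\text{for all}\quad k\in\ZZ.
\]

Suppose that $r>s$, and let $Y$ be a nonzero $\gl_2\oplus\agot$-submodule.
It is stable under $x$ and $x\nabla_r=x\nabla+p^{-r}$. Since $x$ is
invertible in $O$, the subspace $OY$ is stable under $\nabla$. By
Lemma~\ref{lem:phi}, $OY=\Phi(V)$. Hence $p^kM_0\subset Y$ for some $k$.

For any $v\in M_0$ the vector $p^{k+r-1}v$ belongs to $Y$, and
\[
x\nabla_r\big(p^{k+r-1}v\big)=p^{k-1}v+x\nabla\big(p^{k+r-1}v\big).
\]
The second summand lies in $p^{k+r-1-s}M_0\subset p^kM_0$. Therefore
$p^{k-1}M_0\subset Y$. By descending induction on $k$ we get $Y=\Phi(V)$.
\end{proof}

\begin{cor}\label{cor:levi}
There is an irreducible $\gl_2\oplus\oa_{10}$-module which contains the
direct sum of two copies of an irreducible $\gl_2\oplus\oa_9$-module.
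\end{cor}

\begin{proof}
Take $F$, $V$ and $W$ from Theorem~\ref{thm:equiv}, and choose $r$ so that
Lemma~\ref{lem:irr} applies to both $V$ and $W$. The embedding
$\Phi(W)\oplus\Phi(W)\to\Phi(V)$ commutes with $\g$, $x$ and $\nabla$. So it
also commutes with the action \eqref{gltwo}.
\end{proof}

\subsection{Parabolic induction}

Suppose that $k\geqslant 1$ and $m\geqslant 3$. The stabilizer in
$\oa_{m+2k}$ of a $k$-dimensional isotropic subspace is a parabolic
subalgebra $\lgot\oplus\ugot$ with the Levi factor
$\lgot=\gl_k\oplus\oa_m$. Let $\ugot^-$ be the opposite nilradical. For an
$\lgot$-module $N$, on which we let $\ugot$ act by zero, set
\[
I_m(N)=\U(\oa_{m+2k})\ot_{\U(\lgot\oplus\ugot)}N\cong\U(\ugot^-)\ot N.
\]
Given $a\in\CC$, we denote by $N^a$ the tensor product of $N$ with the
character $a\operatorname{tr}$ of $\gl_k$. The next lemma is a standard
consequence of Kostant's theorem, and we include the argument since $N$ is
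arbitrary.

\begin{lemma}\label{lem:gen}
If $N$ is irreducible, then $I_m(N^a)$ is irreducible for all $a$ outside a
countable subset of $\CC$.
\end{lemma}

\begin{proof}
Let $z\in\gl_k$ be the identity matrix. It acts on $N^a$ by the scalar
$z_a=z_0+ka$. The eigenspaces of $z$ in $I_m(N^a)$ are the $\lgot$-modules
$\U(\ugot^-)_{-d}\ot N^a$ with $d\geqslant 0$. They have the eigenvalues
$z_a-d$, and each $\U(\ugot^-)_{-d}$ is finite-dimensional.

The quadratic Casimir element of $\oa_{m+2k}$ acts on $I_m(N^a)$ by a
scalar. On vectors annihilated by $\ugot$ it acts as $\Omega+bz^2+b'z$,
where $\Omega$ is a central element of $\U([\lgot,\lgot])$, and $b$ and $b'$
are constants with $b\ne 0$. Let $\omega_0$ be the scalar by which $\Omega$
acts on $N$.

Suppose that $I_m(N^a)$ has a nonzero proper submodule. This submodule is a
sum of eigenspaces of $z$. Take its nonzero eigenspace with the least $d$.
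Then $d>0$, because $N^a$ is irreducible and generates $I_m(N^a)$. This
eigenspace is annihilated by $\ugot$. So $\Omega$ acts on it by a scalar
$\omega$ such that
\[
\omega+b(z_a-d)^2+b'(z_a-d)=\omega_0+bz_a^2+b'z_a.
\]
For given $d$ and $\omega$ this equation has exactly one solution $a$. The
number $\omega$ is an eigenvalue of $\Omega$ on $\U(\ugot^-)_{-d}\ot N$. By
Kostant's theorem, it belongs to a finite set which depends on $d$ but not
on $a$.
\end{proof}

\begin{prop}\label{prop:par}
Suppose that an irreducible $\gl_k\oplus\oa_{m+1}$-module $V$ contains the
direct sum of two copies of an irreducible $\gl_k\oplus\oa_m$-module $W$.
Then some irreducible $\oa_{m+2k+1}$-module contains the direct sum of two
copies of an irreducible $\oa_{m+2k}$-module.
\end{prop}

\begin{proof}
Use the same isotropic subspace to define the parabolic subalgebras of
$\oa_{m+2k}$ and $\oa_{m+2k+1}$. The Levi factor and the two nilradicals for
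the first Lie algebra are then contained in those for the second. By the
Poincar\'e--Birkhoff--Witt theorem, the $\oa_{m+2k}$-submodule of
$I_{m+1}(V^a)$ generated by $W^a\oplus W^a$ is isomorphic to
$I_m(W^a)\oplus I_m(W^a)$. By Lemma~\ref{lem:gen}, we can choose $a$ so that
both $I_{m+1}(V^a)$ and $I_m(W^a)$ are irreducible.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
For every odd $n\geqslant 13$ there exist an irreducible representation $V$
of $\oa_{n+1}$ and an irreducible representation $W$ of $\oa_n$ such that
\[
\dim\Hom_{\oa_n}(W,V)\geqslant 2.
\]
\end{thm}

\begin{proof}
We show by induction on $n$ that $V$ and $W$ can be chosen so that
$W\oplus W$ embeds into $V$. For $n=13$ apply Proposition~\ref{prop:par}
with $k=2$ and $m=9$ to the modules of Corollary~\ref{cor:levi}. To pass
from $n$ to $n+2$, let $\gl_1$ act by zero on the modules already
constructed and apply the same proposition with $k=1$ and $m=n$.
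\end{proof}

\begin{cor}
For every odd $n\geqslant 13$ there exist irreducible representations $V$ of
$\oa_{n+1}$ and $W$ of $\oa_n$ such that $\Hom_{\oa_n}(W,V)$ is a nonzero
reducible module over the centralizer $\U(\oa_{n+1})^{\oa_n}$.
\end{cor}

\begin{proof}
The centralizer is generated by the centers of $\U(\oa_{n+1})$ and
$\U(\oa_n)$; see \cite{kn}. Hence it acts by scalars on the space provided
by Theorem~\ref{thm:main}, whose dimension is at least two.
\end{proof}

\end{document}
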